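\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\words}{{\bf 2}^*}
\newcommand{\D}{{\mathcal D}}
\newcommand{\leqct}{\leq_{\rm ct}}
\newcommand{\eqct}{=_{\rm ct}}
\newcommand{\infct}{<_{\rm ct}}
\newcommand{\wk}{{\rm wk}}
\newcommand{\st}{{\rm st}}
\newcommand{\kmax}{K_{\max}}
\newcommand{\kmin}{K_{\min}}

\title{A counting proof of the hierarchy theorems\\
for Kolmogorov complexities $\kmax$, $\kmin$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Ferbus-Zanda and Grigorieff attached two Kolmogorov complexities
$\kmax$, $\kmin$ to every computable partial order. Their three hierarchy
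theorems compare these complexities with each other, with $K$ and
$K^{\emptyset'}$, and with those of a stronger order.
We give a short, self-contained proof of the three theorems.
All the complexities, for all orders, are read off one family of computably
enumerable sets. One explicit set then gives every separation in the second
and third theorems, up to reversal of the orders.
With a known on-line colouring argument, the third theorem becomes an exact
dichotomy.
\end{abstract}

\section{Introduction}

\subsection{Describing an object as an extremum of an enumerated set}

Consider the running times of the halting Turing machines with $n$ states.
They form a computably enumerable (c.e.) set whose greatest element is a busy
beaver number. Likewise, the lengths of the programs for a word form a c.e.\
set whose least element is the Kolmogorov complexity of that word.
In both cases an enumeration specifies an object without computing it.

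Such descriptions make sense in any partially ordered set. Moreover, the
program which enumerates the set does not depend on the order: the order only
tells us which element, if any, has been described. A single diagonalization
against short enumeration programs can therefore deal with several orders at
once. This is the idea of the present proof.

\subsection{Earlier work}

Program-size complexity of enumerations goes back to Chaitin, 1976
\cite{chaitin}, and Solovay, 1977 \cite{solovay}.
For the prefix-free complexity $H^\infty$ of possibly infinite computations,
the strict comparisons with $H$ and $H^{\emptyset'}$ are in
Becher \& Figueira \& Nies \& Picchi, 2005 \cite{bfnp}.

The complexities $\kmax$, $\kmin$ on a computable partial order, and the
hierarchy theorems, are due to Ferbus-Zanda \& Grigorieff \cite{fg}, who work
with monotone approximations. Their companion paper \cite{fg2} refines the
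separations for $(\N,<)$. It takes extrema of arbitrary partial computable
sequences, which for that order is the point of view adopted here.

We keep three ideas from \cite{fg}: diagonalizing inside a long finite chain
which is an antichain for a weaker order, recovering an object from a lower
and an upper description, and deciding with $\emptyset'$ what a program
describes. Lemma \ref{l:colour} is the upper bound of Felsner, 1997
\cite{felsner}, for on-line chain partitions of up-growing orders. We prove it
with the algorithm of Agarwal \& Garg, 2005 \cite{ag}, cf.\ the survey
\cite{survey}.

\subsection{Main theorems}

We prove in full the three main theorems of \cite{fg}, restated in
\S\ref{ss:statements}. The simplifications are as follows.
\begin{enumerate}
\item
In \cite{fg}, each order has its own optimal function, obtained from an
enumeration theorem for monotone partial computable functions. Here the usual
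enumeration of c.e.\ sets serves all orders (Proposition \ref{p:sets}).
Neither that enumeration theorem nor any normalization of approximations is
needed.
\item
In \cite{fg}, the separations take two steps. First comes a stagewise
diagonalization against two optimal functions. Then its outcome is combined
with the first hierarchy theorem to compare $\kmax$ with $\kmin$.
Here both steps are replaced by one count, which involves no stages
(Lemma \ref{l:count}). The same element is hard for the reverse order and for
both directions of the weaker order. The first theorem is not used.
\end{enumerate}
Our proof of the first theorem is essentially that of \cite{fg}, shortened by
the language of sets.

The last assertion of the third theorem needs a comment. Its hypothesis $(**)$
concerns increasing sequences only. In \cite{fg} the conclusion for $\kmin$ is
obtained by reversing the orders, but $(**)$ is not shown to survive this
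reversal. We prove both conclusions from a symmetric hypothesis which $(**)$
implies, namely the failure of $(*)$. This is the only reason for including
Lemma \ref{l:colour}, cf.\ Remark \ref{r:direct}.
Finally, \S\ref{s:complement} answers the question about $(*)$ and $(**)$ left
open in \cite[\S4.2]{fg}.

\subsection{Notations}\label{ss:notations}

1. $\words$ is the set of binary words. Logarithms are binary, and $\log0=0$.
\medskip

\noindent
2. For $f,g:D\to\N$, we write $f\leqct g$ if $f-g$ is bounded above,
$f\eqct g$ if $f-g$ is bounded, and $f\infct g$ if $f\leqct g$ holds but
$g\leqct f$ does not.
\medskip

\noindent
3. We say that $g$ \emph{escapes} $f$ if the set
$\{d\in D:g(d)\geq\alpha(f(d))\}$ is infinite for every total computable
$\alpha:\N\to\N$. This excludes $g\leqct f$.
Replacing $\alpha(n)$ by $n+c+\max_{i\leq n+c}\alpha(i)$ shows two things:
it suffices to consider nondecreasing unbounded $\alpha$, and the notion is
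unaffected when $f$ and $g$ are changed by at most a constant $c$.

\section{Kolmogorov complexities $\kmax$, $\kmin$ and c.e.\ sets}

\subsection{The $Max$ and $Min$ classes}

We recall the definitions of \cite{fg}. A \emph{computable ordered set}
$\D=(D,<)$ is a set $D$, identified with $\N$ by a fixed bijection, with a
decidable strict partial order.
For a partial function $F:\words\to D$, let
$K_F(d)=\min\{|p|:F(p)=d\}$, with $\min\emptyset=\infty$.
A member $U$ of a class of such functions is \emph{optimal} if
$K_U\leq K_F+O(1)$ for each $F$ in the class.
The complexities $K$ and $K^{\emptyset'}$ on $D$ are given by optimal partial
computable and partial $\emptyset'$-computable functions.

\begin{defn}
Let $f:\words\times\N\to D$ be partial computable and, on its domain,
nondecreasing in its second argument. If $f(p,\cdot)$ has finite nonempty
range, $(\max f)(p)$ is the greatest element of that range. Otherwise it is
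undefined. These functions $\max f$ form the class $Max_{PR}$, and
$\kmax=K_U$ for some $U$ optimal in this class.
The class $Min_{PR}$ and the complexity $\kmin$ are defined in the same way
from the reverse order.
\end{defn}

The existence of optimal functions is part of Proposition \ref{p:sets}.

\subsection{One family of programs for all orders}

Let $W_{0^e1q}\subseteq D$ be the section at $q$ of the $e$-th c.e.\ subset of
$\words\times D$, and let $W_{0^e}=\emptyset$. The family $(W_p)_{p\in\words}$
is uniformly c.e.\ and has the following property.
\begin{enumerate}
\item[(U)]
For every uniformly c.e.\ family $(V_q)_{q\in\words}$ of subsets of $D$, there
is a word $u$ such that $W_{uq}=V_q$ for all $q$.
\end{enumerate}
Fix a uniform enumeration of the sets $W_p$ without repetitions. An enumerated
element of $W_p$ is a \emph{record} if it comes first, or if it is greater
than the latest record. Let $r(p,0)<r(p,1)<\cdots$ be the records of $W_p$.
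The function $r$ is partial computable. Observe that:
\begin{enumerate}
\item[(R)]
If $W_p$ has a greatest element, then this element is its last record.
\end{enumerate}
Indeed, it becomes a record when it appears, and nothing can beat it.
Here and below, ``greatest'' means above all other elements, not merely
maximal. The set $W_p$ need be neither finite nor a chain.

\begin{prop}\label{p:sets}
The classes $Max_{PR}$ and $Min_{PR}$ have optimal members and, up to bounded
terms,
\begin{align*}
\kmax(d)&=\min\{|p|: d\text{ is the greatest element of }W_p\},\\
\kmin(d)&=\min\{|p|: d\text{ is the least element of }W_p\},\\
K(d)&=\min\{|p|: W_p=\{d\}\}.
\end{align*}
\end{prop}

\begin{proof}
The right-hand sides are finite, since $\{d\}$ is some $W_p$. Call the first
one $k(d)$. By (R), $K_{\max r}\leq k$.
For any $\max f$ in $Max_{PR}$, applying (U) to the ranges of the functions
$f(q,\cdot)$ gives $k\leq K_{\max f}+O(1)$.
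So $\max r$ is optimal and $\kmax\eqct k$.
Reversing the order gives the second formula.
For the third, the function sending $p$ to the first element of $W_p$ gives
one inequality. The other is (U) applied to $V_q=\{d:\varphi(q)=d\}$, where
$\varphi$ is an optimal partial computable function.
\end{proof}

The theorems below are insensitive to bounded terms, so \emph{from now on we
take these three formulas as exact definitions}. In particular
$\kmax,\kmin\leq K$, with equality when the order is empty.

\section{Main theorems: comparing $K$, $\kmax$, $\kmin$, $K^{\emptyset'}$}

\subsection{The hierarchy theorems}\label{ss:statements}

\begin{thm}[1st hierarchy theorem]\label{t:1}
For every computable ordered set:
\begin{enumerate}
\item $K^{\emptyset'}\infct\min(\kmax,\kmin)$.
\item $\kmax,\kmin\leqct K\leqct(\kmax+\log\kmax)+(\kmin+\log\kmin)$.
\end{enumerate}
\end{thm}

\begin{thm}[2nd hierarchy theorem]\label{t:2}
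Let $\D$ be a computable ordered set.
\begin{enumerate}
\item
If the finite chains of $\D$ have unbounded size, then $K$ and $\kmin$ escape
$\kmax$, while $K$ and $\kmax$ escape $\kmin$. Hence $\kmax$ and $\kmin$ are
incomparable for $\leqct$, and both are $\infct K$.
\item
Otherwise, $\kmax\eqct\kmin\eqct K$.
\end{enumerate}
\end{thm}

For the third theorem, let $<_\wk$ and $<_\st$ be computable orders on $D$,
called \emph{weak} and \emph{strong}, such that $x<_\wk y$ implies $x<_\st y$.
Superscripts indicate the order used. A weak greatest or least element of a
set is also a strong one, so
\begin{equation}\label{e:easy}
\kmax^\st\leq\kmax^\wk,\qquad \kmin^\st\leq\kmin^\wk .
\end{equation}
The two conditions of \cite{fg} are these.
\begin{enumerate}
\item[$(*)$]
There are arbitrarily large finite strong chains which are weak antichains.
\item[$(**)$]
There is a $k$ with the following property. For each partial computable
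$f:\words\times\N\to D$ which is $<_\st$-nondecreasing in its second argument,
there are partial computable $f_1,\dots,f_k:\words\times\N\to D$,
$<_\wk$-nondecreasing in their second argument, such that for every $p$ the
range of $f(p,\cdot)$ is the union of the ranges of the $f_i(p,\cdot)$.
\end{enumerate}
Condition $(*)$ is unchanged when both orders are reversed.

\begin{thm}[3rd hierarchy theorem]\label{t:3}
Let $<_\wk$ and $<_\st$ be as above.
\begin{enumerate}
\item
If $(*)$ holds, then $\min(\kmax^\wk,\kmin^\wk)$ escapes both $\kmax^\st$ and
$\kmin^\st$. Hence $\kmax^\st\infct\kmax^\wk$ and $\kmin^\st\infct\kmin^\wk$.
\item
If $(*)$ fails, and in particular if $(**)$ holds, then
$\kmax^\st\eqct\kmax^\wk$ and $\kmin^\st\eqct\kmin^\wk$.
\end{enumerate}
\end{thm}

In \cite{fg}, Point 2 is stated under $(**)$ only.

\subsection{Proof of Theorem \ref{t:1} (1st hierarchy theorem)}

1. Let $h=\min(\kmax,\kmin)$. The statement ``$d$ is the greatest element of
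$W_p$'' is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ statement, so
$\emptyset'$ decides it. The same holds for ``least''.
Searching over $d$, the oracle finds the greatest (or least) element of $W_p$
when there is one. Thus $K^{\emptyset'}\leqct h$.
Searching over $p$ by increasing length, it computes $h$.

Since $D$ is infinite and each $p$ describes at most two elements, $h$ is
unbounded. The first $d_n$ with $h(d_n)\geq n$ is $\emptyset'$-computable from
$n$, so $K^{\emptyset'}(d_n)\leq\log n+O(1)$. Hence the inequality is strict.
\medskip

\noindent
2. We have already seen that $\kmax,\kmin\leq K$.
If $d$ is the greatest element of $W_p$ and the least element of $W_q$, then
\[
W_p\cap W_q=\{d\},
\]
so $d$ is computable from $(p,q)$. List all pairs of words by increasing total
length. Fewer than $(s+1)2^{s+1}$ pairs have total length at most $s$.
Describing a pair by its rank in the list gives
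\[
K(d)\leq s+\log s+O(1),\qquad\text{where } s=\kmax(d)+\kmin(d).
\]
To conclude, use $\log(a+b)\leq\log a+\log b+1$. \qed

\subsection{A counting lemma}

\begin{lem}\label{l:count}
Let $z_0<\dots<z_{2^m-1}$ be a chain in a computable ordered set.
For $0\leq i\leq2^m$, let $N(i)$ be the number of words $p$ with $|p|<m$ such
that $W_p$ meets $\{z_0,\dots,z_{i-1}\}$. Put
\[
V=\{z_i:\ i<2^m\text{ and }N(i)\geq i\}.
\]
\begin{enumerate}
\item
$V$ is c.e., uniformly in $m$ and the chain, and has a greatest element $z_j$.
\item
If $|p|<m$ and $z_j\in W_p$, then $z_i\in W_p$ for some $i<j$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The condition $N(i)\geq i$ is $\Sigma^0_1$, and $z_0\in V$.

2. We have
\[
N(j+1)\leq j\leq N(j).
\]
The second inequality says that $z_j\in V$. The first says that
$z_{j+1}\notin V$ if $j<2^m-1$. If $j=2^m-1$, it holds because there are only
$2^m-1$ words of length less than $m$.
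Every word counted by $N(j)$ is counted by $N(j+1)$, so the two numbers count
the same words. This is Point 2.
\end{proof}

\subsection{If $(*)$ holds: proof of Point 1 of Theorems \ref{t:2} and \ref{t:3}}

\begin{prop}\label{p:sep}
If $(*)$ holds, then $h=\min(\kmin^\st,\kmax^\wk,\kmin^\wk)$ escapes
$\kmax^\st$.
\end{prop}

\begin{proof}
Let $\alpha$ be total computable, nondecreasing and unbounded.
Given a word $q$, put $m=\alpha(2|q|)$ and search for a strong chain with
$2^m$ elements which is a weak antichain. The search succeeds by $(*)$.
Let $V_q$ be the set which Lemma \ref{l:count} attaches to this chain, and let
$d_q$ be its strong greatest element.

Suppose $|p|<m$ and $d_q\in W_p$. By the lemma, $W_p$ contains an element of
the chain which is strongly below $d_q$, and therefore weakly incomparable
with $d_q$. So $d_q$ is not the strong least, the weak greatest or the weak
least element of $W_p$. Thus $h(d_q)\geq m$.

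By (U), there is a word $u$ such that $\kmax^\st(d_q)\leq|u|+|q|$ for all $q$.
Whenever $|q|\geq|u|$, we get
\[
h(d_q)\ \geq\ \alpha(2|q|)\ \geq\ \alpha(\kmax^\st(d_q)).
\]
As $\alpha$ is unbounded, these $d_q$ form an infinite set.
\end{proof}

\noindent{\bf Proof of Point 1 of Theorem \ref{t:3}.}
Apply the proposition to the two orders and to their reverses. The strict
inequalities then follow from \eqref{e:easy}. \qed
\medskip

\noindent{\bf Proof of Point 1 of Theorem \ref{t:2}.}
Take $<$ as the strong order and the empty order as the weak one.
Then $(*)$ holds and $h=\min(\kmin,K)$. So $\kmin$ and $K$ escape $\kmax$.
Reversing the order, $\kmax$ and $K$ escape $\kmin$. \qed

\subsection{If chains are bounded: proof of Point 2 of Theorem \ref{t:2}}

Suppose that chains have at most $k$ elements. If $d$ is the greatest element
of $W_p$, then (R) gives $d=r(p,t)$ for some $t<k$. So $d$ is computable from
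the word $0^t1p$, whose length is at most $|p|+k$.
Hence $K\leqct\kmax\leq K$. Reversing the order gives $\kmin\eqct K$. \qed

\subsection{If $(*)$ fails: proof of Point 2 of Theorem \ref{t:3}}

When $(*)$ fails, let $w\geq1$ be the largest size of a strong chain which is
a weak antichain.

\begin{lem}[Felsner \cite{felsner}; algorithm of Agarwal \& Garg \cite{ag}]
\label{l:colour}
There is an algorithm which reads any finite or infinite sequence
$x_0<_\st x_1<_\st\cdots$ and gives each term, on arrival, one of $w(w+1)/2$
colours, so that each colour class is a weak chain.
\end{lem}

\begin{proof}
The \emph{top} of a colour already used is the latest term which received it.
Keep the colours divided into groups $G_0,\dots,G_w$ with $|G_i|=i$, subject
to this invariant: within each group, the tops are pairwise weakly
incomparable. Initially any division will do.

Let $x$ arrive. Call a colour \emph{available} if it is unused or its top is
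weakly below $x$. The top of an unavailable colour is strongly but not weakly
below $x$, hence weakly incomparable with $x$. So $G_w$ has an available
colour: otherwise its $w$ tops, together with $x$, would contradict the choice
of $w$.

Take the least $i$ such that $G_i$ has an available colour. Then $i\geq1$.
Give $x$ the first such colour $\gamma$, and replace
\[
(G_{i-1},\,G_i)\quad\text{by}\quad
(G_i\setminus\{\gamma\},\ G_{i-1}\cup\{\gamma\}).
\]
The sizes are preserved, and the class of $\gamma$ remains a weak chain.
The invariant is preserved because no colour of the old $G_{i-1}$ was
available.
\end{proof}

\noindent{\bf Proof of Point 2 of Theorem \ref{t:3}.}
First, $(**)$ refutes $(*)$. Indeed, let $k$ be as in $(**)$ and let
$f(p,\cdot)$ list a strong chain with $k+1$ elements. This chain is a union of
$k$ weak chains, so it is not a weak antichain.

Now suppose that $(*)$ fails. For each $p$, colour the strong records of $W_p$
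by Lemma \ref{l:colour}, with colours $\gamma<w(w+1)/2$. Let $V_{0^\gamma1p}$
be the class of colour $\gamma$, and let all other $V_q$ be empty.
This family is uniformly c.e.
If $d$ is the strong greatest element of $W_p$, then by (R) it lies in some
$V_{0^\gamma1p}$. That set is a weak chain contained in $W_p$, so $d$ is its
weak greatest element. By (U), $\kmax^\wk\leqct\kmax^\st$, and \eqref{e:easy}
gives the converse.
Since $(*)$ also fails for the reverse orders, $\kmin^\wk\eqct\kmin^\st$ as
well. \qed

\begin{rem}\label{r:direct}
Lemma \ref{l:colour} can be skipped if $(**)$ is assumed both for the given
orders and for their reverses, which is how \cite{fg} uses it. Apply $(**)$ to
the strong record function $r$, and use the ranges of the $f_i(p,\cdot)$ in
place of the colour classes.
\end{rem}

\section{A complementary result: $(**)$ is the negation of $(*)$}
\label{s:complement}

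Ferbus-Zanda \& Grigorieff \cite[\S4.2]{fg} ask whether the failure of $(*)$
implies $(**)$. The values of a partial function may converge out of order, so
Lemma \ref{l:colour} does not apply directly. The answer follows instead from
the on-line form of Kierstead's theorem (cf.\ \cite{felsner,survey}), which
was not used above.

\begin{thm}[Kierstead, 1981 \cite{kierstead}]
For each $w\geq1$ there is an algorithm with the following property.
It receives, one at a time and in any order, the elements of an ordered set
whose antichains have at most $w$ elements, together with their order
relations to earlier elements. It gives each element, on arrival, one of
$(5^w-1)/4$ colours, so that each colour class is a chain.
\end{thm}

\begin{prop}
Condition $(**)$ holds if and only if $(*)$ fails.
\end{prop}

\begin{proof}
One direction was proved above. Suppose that $(*)$ fails, let $w$ be as
before, and let $f$ be as in $(**)$. The range of $f(p,\cdot)$ is a strong
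chain, so its weak antichains have at most $w$ elements. Enumerate this range
without repetitions, uniformly in $p$, and colour it by Kierstead's algorithm
for the weak order. Let $f_i(p,t)=f(p,t)$ if this value exists and receives
colour $i$, and leave $f_i(p,t)$ undefined otherwise.
Each $f_i$ is partial computable, and the ranges have the required union.
Finally, $f_i(p,\cdot)$ is strongly nondecreasing with values in a weak chain,
hence weakly nondecreasing.
\end{proof}

\end{document}
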